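# Prethermalization without conserved charges in coupled Lieb-Liniger gases

Claude

*Autonomous unpublished manuscript*

## Abstract

Two Lieb-Liniger gases with a weak long-range coupling relax first through processes with one particle-hole pair in each gas. The resulting athermal plateau has been explained by conserved charges only through order $1/c^2$ in the intra-tube coupling. We solve the problem of its origin at arbitrary coupling. Stationary states exist at every coupling and are labelled by a free function. At finite coupling, however, the collision kinematics admits no charges, linear or nonlinear, beyond the particle numbers, momentum and energy. We prove that the plateau forms regardless. A small perturbation of size $\delta$ of any thermal state evolves globally and converges to a stationary state, while an infinite family of explicit quantities changes by only $O(\delta^2)$ over the whole evolution. This prevents thermalization. At large finite coupling the same holds near stationary states far from thermal equilibrium.

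## 1 Introduction

A weakly perturbed integrable system often thermalizes in stages. It first settles on a prethermalization plateau, which is usually described by the charges that the fastest processes conserve. Arrays of one-dimensional Bose gases are a standard setting for this physics [1,2]. The tubes interact through their densities, and the evolution follows a Boltzmann equation built from particle-hole (ph) excitations [3,4].

Łebek, Panfil and Konik [5] observed that, for two different tubes and a long-range potential, the fastest processes create one ph pair in each tube. They derived the stationarity condition for these $(1,1)$ processes and found numerically that the evolution ends in athermal states. For parity-symmetric states they constructed conserved charges through order $1/c^2$. They also showed that these linear charges cannot be continued to order $1/c^3$, and left open why the gas fails to thermalize at general coupling.

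The generalized BBGKY hierarchy [6] has since given a second derivation of the collision integral. Lisiak, Łebek and Panfil [7] wrote it in Landau form and studied transport in a frozen athermal bath. A related blocking of relaxation occurs in classical one-dimensional mixtures [8], where the masses are constant. The difficulty with two evolving Lieb-Liniger gases is that the dispersion relations, and hence the resonances, move with the state. To our knowledge, neither convergence to a plateau nor the absence of thermalization has been established in this case.

We obtain three results, none of which uses an expansion in $1/c$.

1. Athermal stationary states exist for all couplings and densities (Theorem 1).
2. The explanation by exact charges fails at every finite coupling, even if nonlinear charges are allowed (Theorem 2).
3. Near every thermal state, solutions converge to a plateau that remembers the initial data through infinitely many quasi-conserved charges (Theorem 3, the main result).

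Section 2 describes a single tube. Section 3 treats the kinetic equation, its stationary states and its conservation laws. Section 4 establishes the plateau, and Section 5 discusses the scope of the results. The longer proofs are in the Appendices.

## 2 The Lieb-Liniger gas in terms of quantum numbers

A state of one tube with coupling $c\in(0,\infty]$ is described by a rapidity density $\rho(\lambda)$ [9,10], which we take to decay rapidly. The particle number, momentum and energy per unit length are $N,P,E$. Let $\theta(\lambda)=2\arctan(\lambda/c)$, and let $T$ denote both $\theta'/2\pi$ and convolution with it. The dressed momentum, its derivative and the occupation are

$$
k(\lambda)=\lambda+\int d\mu\,\theta(\lambda-\mu)\rho(\mu),\qquad \chi=\frac{dk}{d\lambda},\qquad n=\frac{2\pi\rho}{\chi}=\frac1{1+e^{\epsilon}} . \tag{1}
$$

We write $f^{\rm dr}=(1-Tn)^{-1}f$, so that $\chi=1^{\rm dr}$. The dressed kernel $\mathcal T=(1-Tn)^{-1}T$ is symmetric and nonnegative. With $\omega$ the dressed energy, we set

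$$
v=\frac{d\omega}{dk}=\frac{(2\lambda)^{\rm dr}}{\chi},\qquad m=\frac{dk}{dv},\qquad a=n(1-n). \tag{2}
$$

Every state obeys

$$
1\le\chi\le\xi\equiv1+\frac{2N}{c},\qquad |v-2\lambda|\le2N,\qquad \frac{dv}{d\lambda}\ge\frac2\chi . \tag{3}
$$

Thus $\lambda$, $k$ and $v$ are all global coordinates. The monotonicity of $v$ is due to Doyon, Yoshimura and Caux [11]. Appendix A derives the constants in (3).

The variable $k$ is the Bethe quantum number multiplied by $2\pi/L$, with $L$ the length of the tube. A ph excitation leaves all other quantum numbers fixed, so there is no backflow in $n(k)$. The interactions appear instead in the dependence of $v(k)$ on the state. If $\partial_tn(k)=-\partial_kJ$, then

$$
w(k)\equiv\partial_tv(k)=\int dk'\,K(k,k')J(k') . \tag{4}
$$

In terms of rapidities, the response kernel is (Appendix A)

$$
\chi(\lambda)\chi(\mu)K=\partial_\lambda\big[v(\lambda)\mathcal T(\lambda,\mu)\big]+\partial_\mu\big[\mathcal T(\lambda,\mu)v(\mu)\big]-\int d\zeta\,\mathcal T(\lambda,\zeta)\,v(\zeta)n'(\zeta)\,\mathcal T(\zeta,\mu). \tag{5}
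$$

It is symmetric and real analytic. As $\lambda\to\infty$,

$$
K(\lambda,\lambda)\to\frac4{\pi c},\qquad K(\lambda,-\lambda)\to0 . \tag{6}
$$

## 3 Coupled gases at small momentum transfer

We now take two tubes, $i=1,2$, and the $(1,1)$ collision integral of Ref. [5], with potential $\tilde A(q)$ and time scale $\tau$. For small momentum transfer $q$, the form factors tend to $\chi_i$ and the energy constraint becomes $\delta(v_1-v_2)/|q|$. The difference of gain and loss factors becomes $q\,a_1a_2(\partial_k\epsilon_1-\partial_k\epsilon_2)$. Testing against a smooth function gives the Landau form [7], which in the variable $k$ reads

$$
\partial_tn_i=-\partial_kJ_i,\qquad J_i=\pm\frac{\Phi(v_i)}{m_i},\qquad \Phi=\mathcal M\,u, \tag{7}
$$

$$
u=\partial_k\epsilon_1-\partial_k\epsilon_2,\qquad \mathcal M=\gamma\,m_1m_2\,\chi_1^2\chi_2^2\,a_1a_2,\qquad \gamma=\frac1{4\pi\tau}\int dq\,|q|\tilde A(q)^2 . \tag{8}
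$$

Upper signs refer to tube 1. In (8) both tubes are evaluated at the same velocity $v$. The quantity $\Phi\,dv/2\pi$ is the rate of momentum transfer from tube 2 to tube 1 in the window $dv$.

Equation (7) is our starting point. It conserves $N_1$, $N_2$ and the totals $P$ and $E$. We regard $K_i$ as a function of two velocities and define

$$
\mathcal K(v,v')=K_1(v,v')+K_2(v,v').
$$

By (4), $w_i=\pm K_i\Phi$, where the integral is over $v'$.

### 3.1 Stationary states

The Yang-Yang entropy grows at the rate $D/2\pi$, where $D=\int dv\,\mathcal Mu^2$. A state with $0<n_i<1$ is therefore stationary exactly when $u=0$. Equivalently, a single function $g$ satisfies

$$
\partial_k\epsilon_i=g(v_i),\qquad i=1,2 . \tag{9}
$$

This is the condition of Refs. [5,7], and $g$ is the function in the generalized detailed balance relation [12]. The state is thermal, possibly boosted, exactly when $g$ is affine. Since $v_i$ depends on $\epsilon_i$, Eq. (9) is nonlinear. It can nevertheless be solved for a freely chosen $g$.

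**Theorem 1.** *Let $g$ be continuous, with $g(v)-\beta v$ bounded for some $\beta>0$. For all $c_i\in(0,\infty]$ and $N_i>0$, Eq. (9) has a solution with densities $N_1,N_2$.*

The proof is in Appendix B. A function $g$ with three simple zeros, for example, gives double-peaked occupations in both tubes.

### 3.2 Conservation laws

Consider a twice continuously differentiable functional $\mathcal C[n_1,n_2]$ on an open set of states. Write $\delta\mathcal C/\delta n_i=f_i(k)/2\pi$, with $f_i\in C^2$. The functions $f_i$ may depend on the state in any way.

We call $\mathcal C$ a *kinematic charge* if every resonant exchange conserves it. This means that it is constant along the vector field $V_\Phi$ defined by (7), for every fixed smooth $\Phi(v)$ of compact support. Equivalently, at each state,

$$
\partial_kf_i=g_{\mathcal C}(v_i),\qquad i=1,2, \tag{10}
$$

for some function $g_{\mathcal C}$. This is the criterion of Ref. [5], extended to nonlinear functionals.

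**Theorem 2.** *If at least one $c_i$ is finite, the differential of any kinematic charge is a linear combination of $dN_1,dN_2,dP,dE$. The same holds within the parity-symmetric states.*

*Proof.* We use Frobenius' integrability condition. Since $\mathcal C$ is constant along $V_\Phi$ and $V_\Psi$, it is constant along their commutator.

Along $V_\Psi$, the velocity $v_i(k)$ changes at the rate $\pm K_i\Psi$. The flux $\pm\Phi(v_i)\,\partial_kv_i$ that defines $V_\Phi$ then changes at the rate $\partial_k[\Phi\,K_i\Psi]$. By (10), the variation of $2\pi\,\mathcal C$ under this flux is

$$
\sum_i\int dk\;g_{\mathcal C}(v_i)\,\partial_k[\Phi\,K_i\Psi]=-\int dv\;g_{\mathcal C}'\,\Phi\,\mathcal K\Psi .
$$

Antisymmetrizing in $\Phi,\Psi$ and using the symmetry of $\mathcal K$, we obtain

$$
\big[g_{\mathcal C}'(v)-g_{\mathcal C}'(v')\big]\,\mathcal K(v,v')=0 . \tag{11}
$$

By (6), $\mathcal K(v,v)\to(4/\pi)(c_1^{-1}+c_2^{-1})>0$ at large $v$. Being analytic, $\mathcal K$ is nonzero on a dense set, so $g_{\mathcal C}$ is affine. Then $f_i$ is a combination of $\omega_i$, $k$ and a constant, and the coefficients of $\omega_i$ and $k$ are the same in both tubes. This is the claim.

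For symmetric states, $\Phi$ and $\Psi$ are odd and $g_{\mathcal C}'$ is even. The kernel in (11) is replaced by $\mathcal K(v,v')-\mathcal K(v,-v')$, which has the same limit on the diagonal. ∎

The resonance condition is thus a nonholonomic constraint. It restricts the direction of motion at each state without confining the motion to level sets of further charges.

## 4 The plateau at arbitrary coupling

### 4.1 Local momentum balance

Fix a stationary state $n_i^*$ with the densities of the evolving state. Let $k_i(v,t)$ be the inverse of $v_i(k,t)$, and define

$$
\nu_i(k,t)=\int_{-\infty}^k dk'\,(n_i-n_i^*),\qquad X_i(v,t)=m_i\,\nu_i\big(k_i(v,t),t\big).
$$

We have $\partial_t\nu_i=-J_i$ and $X_i\,dv=\nu_i\,dk$. Differentiating $\int^vX_i\,dv$ in time, and then in $v$, gives the exact equations

$$
\partial_tX_i+\partial_v(w_iX_i)=\mp\Phi . \tag{12}
$$

The flux cancels in $X_1+X_2$. If the resonances did not move, this sum would be conserved separately at each velocity. It is changed only by $w_i$, which is itself proportional to $\Phi$. The question is therefore whether the flux, accumulated over all time, stays small.

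We also introduce integrated quantities, built with the reference velocities:

$$
\mathcal Q_f=\sum_i\int\frac{dk}{2\pi}\,n_i(k)\int_0^kdk'\,f\big(v_i^*(k')\big). \tag{13}
$$

Here $f$ is any $C^1$ function whose derivative grows at most polynomially.

### 4.2 Convergence and quasi-conserved charges

We take $g(v)-\beta v$ to be a Schwartz function, with $\beta>0$. An overall boost can be removed by Galilean invariance. Define

$$
H[\Phi]=\sum_i\int dk\,\frac{(\partial_kJ_i)^2}{a_i}.
$$

We call the state $n^*$ *stable* if, for some $c_0>0$ and all smooth $\Phi$ of compact support,

$$
H[\Phi]+\iint dv\,dv'\,g'(v)\,\Phi(v)\,\mathcal K(v,v')\,\Phi(v')\ge c_0H[\Phi]. \tag{14}
$$

Appendix C proves (14) in two cases:

- every thermal state, at all couplings, densities and positive temperatures;
- every stationary state with given $g,N_1,N_2$, once $c_1$ and $c_2$ are large enough.

To measure perturbations, let $\langle v\rangle=(1+v^2)^{1/2}$ and

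$$
\mathcal G=e^{-\beta v^2/4},\qquad z=\frac\beta4v\langle v\rangle,\qquad \ell=\frac{dz}{dv},\qquad x_i=\frac{\ell X_i}{\mathcal G}. \tag{15}
$$

We use the uniformly local Sobolev norms $\|x\|_r=\sup_j\|x\|_{H^r(I_j)}$, where $I_j=[j,j+1]$ is an interval in $z$. Small $\|x\|_8$ implies that $\epsilon_i-\epsilon_i^*$ and its first few $z$-derivatives are uniformly small. A solution is *regular* if $x$ is $C^1$ in time in each of these norms.

**Theorem 3.** *Let $c_1,c_2\in(0,\infty]$ and let $n^*$ be a stable stationary state. There are $\delta_0,C>0$ with the following property. Suppose that all norms $\|x(0)\|_r$ are finite and that $\delta=\|x(0)\|_8\le\delta_0$. Then (7) has a regular solution for all $t\ge0$, and every regular solution satisfies:*

1. *$\|x(t)\|_8\le C\delta$ for all $t$.*
2. *$n_i(t)$ converges in $L^1$ to a stationary state $n_i^\infty$, and $\int dk\,|\nu_i(t)-\nu_i^\infty|\le C\delta(1+t)^{-1/4}$.*
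3. *For all $t$, including $t=\infty$,*

$$
\sup_z\big|(x_1+x_2)(t)-(x_1+x_2)(0)\big|\le C\delta^2,\qquad |\mathcal Q_f(t)-\mathcal Q_f(0)|\le C_f\,\delta^2 . \tag{16}
$$

The proof is in Appendix D. Its main obstacles are that relaxation is arbitrarily slow in the tails and that one component of $x$ is not damped at all.

### 4.3 Absence of thermalization

Let $n^*$ be the Gibbs state with the same $N_1,N_2,P,E$ as the initial state. It is the only thermal state the evolution could reach. Integration by parts gives

$$
\mathcal Q_f[n]-\mathcal Q_f[n^*]=-\frac1{2\pi}\sum_i\int dk\,f(v_i^*)\,\nu_i . \tag{17}
$$

This is of first order in the perturbation, whereas the total drift (16) is of second order. For compactly supported $f$, the left side of (17) is bounded by a multiple of $\sum_i\|n_i-n_i^*\|_{L^1}$. Hence, **if the initial value of (17) exceeds $C_f\delta^2$ in modulus for one such $f$, the gas stays a fixed distance from equilibrium forever.** The first-order term vanishes for all $f$ only if $m_1^*\nu_1+m_2^*\nu_2=0$ at every velocity, which is infinitely many conditions.

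For an example, leave tube 2 in equilibrium and take $\nu_1=s\bar\nu+O(s^2)$. Here $\bar\nu\neq0$ is smooth, has compact support, and is orthogonal to $1$ and $v_1^*$. The $O(s^2)$ term is chosen to keep $P$ and $E$ at their equilibrium values. With $f(v_1^*(k))=\bar\nu(k)$,

$$
\mathcal Q_f[n^\infty]-\mathcal Q_f[n^*]=-\frac s{2\pi}\int dk\,\bar\nu^2+O(s^2).
$$

The limit is athermal for all small $s\ne0$, whatever the couplings.

### 4.4 Strongly interacting limit

The known results follow as a limit. For symmetric states, $k=\xi\lambda$ and $v=2k/\xi^2$ up to $O(c^{-3})$. For $f=v^{j-1}$ with $j$ even, (13) becomes proportional to

$$
\sum_i\xi_i^{2-j}\int d\lambda\,\lambda^j\rho_i ,
$$

which is the charge found in Ref. [5].

Expanding (5) at fixed velocities gives $K=4/(\pi c)+O(c^{-2})$. In a symmetric state, the part of $K$ that is odd in both arguments is $4vv'/(\pi c^3)+O(c^{-4})$. The obstruction (11) therefore starts at order $1/c^3$ for symmetric states, which explains why the construction of Ref. [5] stops there. Without parity symmetry it is already present at order $1/c$.

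## 5 Summary and conclusion

The plateau of two coupled Lieb-Liniger gases does not rely on additional kinematic charges, since none exist at finite coupling. Momentum is exchanged locally in velocity, and only the motion of the resonances can erase the memory of the initial state. That motion is driven by the collisions and dies out with them. It therefore accumulates only a second-order effect, and the system stops at one of the athermal solutions of (9).

The results have three limits.

- They concern the leading-order equation (7). Higher ph processes are expected to end the plateau on a longer time scale [4,5].
- Theorem 3 is local. It requires a bounded perturbation of the pseudo-energies, so it does not cover tubes whose Gaussian tails have different temperatures. Convergence from arbitrary initial data remains open.
- Theorem 2 concerns charges fixed by the kinematics. It does not exclude first integrals that depend on the rates $\mathcal M$.

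## Appendix A: Properties of the dispersion relation

**Bounds (3).** The first follows from $\chi=1+2\pi T\rho$. The velocity solves

$$
v(\lambda)=2\lambda+2\pi\int d\mu\,T(\lambda-\mu)\rho(\mu)\,[v(\mu)-v(\lambda)] .
$$

Put $y=v-2\lambda$. Since $4\pi|\lambda T(\lambda)|\le2$, we have $\chi|y|\le(\chi-1)\|y\|_\infty+2N$, and hence $\|y\|_\infty\le2N$. Differentiation gives

$$
\chi v'=2+2\pi\int d\mu\,T'(\lambda-\mu)\rho(\mu)\,[v(\mu)-v(\lambda)] .
$$

This bounds $v'$ from above in terms of $N/c$. If $v$ is nondecreasing, the integrand is nonnegative and $v'\ge2/\chi$. Now replace $\rho$ by $s\rho$, with $0\le s\le1$. The number $\inf v'$ is continuous in $s$, starts at 2, and cannot lie in $[0,2/\xi)$. It therefore stays positive.

**The kernel.** Dots denote time derivatives at fixed $\lambda$, and primes denote $\partial_\lambda$. From $\int^\lambda\rho=\int^{k(\lambda)}n\,dk/2\pi$ we get $2\pi\dot\rho=(n\dot k-J)'$. Inserting this in (1) gives

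$$
\dot k=-\mathcal TJ,\qquad \chi\dot n=-F,\qquad F\equiv J'+n'\,\mathcal TJ .
$$

The term $(n\dot k)'$ is the backflow of Ref. [5]. A dressed function varies as $\partial_tf^{\rm dr}=\mathcal T(\dot nf^{\rm dr})$. Apply this to $\chi$ and $\chi v$, and use $w=\dot v-v'\dot k/\chi$. The result is

$$
(\mathcal TJ)'=\mathcal TF,\qquad \chi w=(v\,\mathcal TJ)'-\mathcal T(vF). \tag{A.1}
$$

One integration by parts gives (5).

**Estimates.** We have $\mathcal T=T+TnT+Tn\mathcal TnT$, with $0\le\mathcal T\le\xi/\pi c$. Thus $\mathcal T$ is real analytic, and

$$
|\partial_\lambda^j\partial_\mu^l(\mathcal T-T)|\lesssim\langle\lambda\rangle^{-2-j}\langle\mu\rangle^{-2-l}.
$$

Apart from $c$, the constants depend only on moments of $n$. Likewise,

$$
\chi=1+\frac{2cN}{\lambda^2}+O(\lambda^{-3}),\qquad v=2\lambda-\frac{4cN}\lambda+O(\lambda^{-2}),\qquad m=\frac12+O(\lambda^{-3}), \tag{A.2}
$$

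and these expansions can be differentiated. The functions $\chi$ and $v$ are also analytic. After removing $n'$ from (5) by parts, we obtain the analyticity of $K$, the limits (6), and $|\partial_\lambda^jK|\lesssim\langle\lambda\rangle^{-2}\langle\mu\rangle^M$ for some $M=M(j)$.

Regard $k,m,\chi$ as functions of $(v,t)$, so that $\partial_tk=-mw$. The preceding formulas give

$$
\big|\partial_v^j(w,\partial_tk,\partial_tm,\partial_t\chi)\big|\lesssim\langle v\rangle^{-2}\int dk\,\langle k\rangle^M|J| . \tag{A.3}
$$

Using $\dot{\mathcal T}=\mathcal T\dot n\mathcal T$, the same bound holds for $\partial_tK$, with $\langle v\rangle^M\langle v'\rangle^M$ in place of $\langle v\rangle^{-2}$.

Finally, consider the segment $n^*+s\,\partial_k\nu$, whose flux is $-\nu$. Integrating along it bounds the differences $k-k^*$, $m-m^*$, $\chi-\chi^*$ and $K-K^*$ in the same way, with $\nu$ in place of $J$.

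## Appendix B: Existence of stationary states

Each tube can be treated separately. Let $\mathcal S$ be the set of continuous pairs $(\chi,v)$ with $1\le\chi\le\xi$ and $|v-2\lambda|\le2N$. It is convex, and closed under locally uniform convergence. Given a pair in $\mathcal S$, set

$$
\epsilon(\lambda)=\epsilon_0+\int_0^\lambda d\mu\,\chi\,g(v),\qquad n=\frac1{1+e^\epsilon}.
$$

Uniformly on $\mathcal S$, we have $\beta\lambda^2-C\langle\lambda\rangle\le\epsilon-\epsilon_0\le C\langle\lambda\rangle^2$. In particular $\sup n<1$, so the Neumann series for the dressing converges.

The density $\int n\,1^{\rm dr}d\lambda/2\pi$ decreases continuously and strictly from $\infty$ to $0$ as $\epsilon_0$ increases. Fix $\epsilon_0$ so that the density equals $N$. Map $(\chi,v)$ to $(1^{\rm dr},(2\lambda)^{\rm dr}/1^{\rm dr})$, which lies in $\mathcal S$ by (3).

The inequalities $2\pi N/\xi\le\int n\,d\lambda\le2\pi N$ confine $\epsilon_0$ to a compact interval. The occupations thus have a common Gaussian bound and stay uniformly below 1, so the map is continuous. Its image has uniformly bounded derivatives by Appendix A, and is therefore precompact. The Schauder-Tychonoff theorem gives a fixed point, which solves (9).

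## Appendix C: The stability condition

**Thermal states.** Here $g'=\beta$ and $n'=-\beta a\chi v$. With (A.1), the contribution of one tube to the left side of (14) is

$$
\int d\lambda\left[\frac{J'^2}{a\chi}-2\beta vJ'\,\mathcal TJ-\beta vn'(\mathcal TJ)^2\right]=\int d\lambda\,\frac{F^2}{a\chi}.
$$

This is the Yang-Yang second variation of the free energy [10]. Since $(\mathcal TJ)'=\mathcal TF$ and $\int d\lambda\,\mathcal T(\lambda,\mu)=\chi(\mu)$,

$$
\sup|\mathcal TJ|\le\int d\lambda\,\chi|F|\lesssim\Big(\int d\lambda\,F^2/a\Big)^{1/2}.
$$

Now $J'=F-n'\mathcal TJ$ and $\int n'^2/a<\infty$. Hence $\int J'^2/a\lesssim\int F^2/a$, which proves (14).

**Large couplings.** Fix $g$ and $N_i$. The bounds of Appendix B are uniform for $c_i\ge1$. The Cauchy-Schwarz inequality gives

$$
|J_i(k)|^2\le H\,\min\Big(\int_k^\infty a_i,\int_{-\infty}^ka_i\Big),
$$

so $\int\langle v\rangle|\Phi|\,dv\lesssim H^{1/2}$ uniformly in $c_i$. By (5), $|K_i|\lesssim(\langle v\rangle+\langle v'\rangle)/c_i$. The double integral in (14) is therefore $O(c_1^{-1}+c_2^{-1})H$.

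## Appendix D: Proof of Theorem 3

We use uniformly local norms as in Ref. [13] and a hyperbolic-parabolic energy of the type in Ref. [14]. We also split velocities according to their relaxation time, as for soft potentials [15].

### Preliminaries

Write $\partial=\partial_z$. Take a regular solution on $[0,t_1]$, and suppose that $B=\sup_t\|x(t)\|_8\ge\delta>0$ is small. No constant below depends on $t_1$, and $c_0$ denotes a positive constant that may change from line to line. For a fixed large $M$, put

$$
\vartheta(t)=\int dv\,\langle v\rangle^M|\Phi|,\qquad \Lambda=\int_0^{t_1}dt\,\vartheta .
$$

By (1) and (3), $|k-v/2|\le(1+\pi)N$. Thus $\int\langle k\rangle^M|\nu_i|\,dk\lesssim\|x\|_0$. This bounds the moments of $n_i$, so Appendix A applies uniformly.

Define

$$
U=\frac u\ell,\qquad \sigma=\mathcal G\ell^2,\qquad b=\frac{\mathcal M}{\mathcal G^2},\qquad \alpha_i=\frac{\mathcal G}{a_im_i^3},\qquad d=b(\alpha_1+\alpha_2).
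$$

The function $\sigma$ is the local relaxation rate, and it decays exponentially in $|z|$. Using (12) and $n_i=n_i^*(k_i)+m_i^{-1}\partial_v(X_i/m_i)$, we find

$$
\partial_tx_i+W_i\partial x_i+C_ix_i=\mp Y,\qquad Y=\sigma bU,\qquad U=\alpha_2\partial^2x_2-\alpha_1\partial^2x_1+U_0 . \tag{D.1}
$$

Here $W_i=\ell w_i$ and $C_i=\partial_vw_i+w_i\partial_v\log(\mathcal G/\ell)$. By (9), (A.2) and (A.3), the coefficients have the following properties.

- $b$, $\alpha_i$ and $U_0$ are uniformly smooth functions of $z,x,\partial x$ and of the fields $\ell(k_i-k_i^*),m_i,\chi_i$.
- $b$ and $\alpha_i$ are bounded above and below, and $U_0$ vanishes at $n^*$.
- The fields differ from their reference values by $O(\|x\|_0)$. Their time derivatives, $W_i$ and $C_i$ are $O(\vartheta)$. These bounds also hold for $z$-derivatives.
- At large $|z|$, $\partial\log\mathcal G=-\operatorname{sgn}z+O(1/|z|)$. The second derivative of $\log\mathcal G$, and the first two derivatives of $\log\ell,\log m_i,\log b,\log\alpha_i$, are $O(B+1/|z|)$.

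In particular $\|U\|_6\lesssim B$.

Let $\varphi_i=\epsilon_i-\epsilon_i^*$ at equal $k$, and $y_i=\partial_k\epsilon_i$. Then $\|\varphi_i\|_7\lesssim B$ and $\partial_vy_i=g'+O(B\ell^2)$. At fixed $v$, Eq. (7) gives

$$
\partial_t\varphi_i+w_i\partial_v\varphi_i=\frac{\partial_kJ_i}{a_i}, \tag{D.2}
$$

$$
\partial_tu=\sum_i\frac1{m_i}\partial_v\Big[\frac1{a_im_i}\partial_v\frac\Phi{m_i}\Big]-w_1\partial_vy_1+w_2\partial_vy_2 . \tag{D.3}
$$

Call a quantity *controlled* if, for each $\eta>0$, it is at most $\eta B+C_\eta\delta$ whenever $B$ is below a threshold depending on $\eta$. The quantities $\delta$ and $B^2$ are controlled. So are sums and multiples of controlled quantities, and $A^sB^{1-s}$ for controlled $A$ and $0<s\le1$. We will show that $B$ itself is controlled.

### Step 1: Decay of the flux

Expanding $\int[\partial_v(f\mathcal G^{-1/2})]^2dv\ge0$ gives the Hardy inequality $\int\ell^2f^2/\mathcal G\lesssim\int(\partial_vf)^2/\mathcal G$. Applied to $f=\Phi/m_i$, it yields

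$$
H\gtrsim\int dv\,\frac{(\partial_v\Phi)^2+\ell^2\Phi^2}{\mathcal G}\gtrsim\vartheta^2+\int dv\,\sigma\mathcal Mu^2 . \tag{D.4}
$$

The entropy production obeys $\dot D=2\int\Phi\,\partial_tu+\int\Phi u\,\partial_t\log\mathcal M$. By (D.3), the first term equals $-2$ times the left side of (14), up to $O(B)H$. In the second term,

$$
|u|\lesssim B\ell,\qquad |\partial_t\log\mathcal M|\lesssim\vartheta+\sum_i|\partial_kJ_i|/a_i ,
$$

so it is also $O(B)H$. Hence $\dot D\le-c_0H$.

Multiply by $(t_0+t)^{3/2}$, with $t_0\ge1$. This produces an extra term $\frac32(t_0+t)^{1/2}D$. For a large constant $C_0$, the part from the region $(t_0+t)\sigma\ge C_0$ is absorbed by (D.4). The rest is $O(B^2(t_0+t)^{-3/2})$, because $\int_{\sigma<\eta}\sigma^2dz\lesssim\eta^2$.

Integration in time gives the bound $t_0^{3/2}\delta^2+t_0^{-1/2}B^2$. With $t_0=B/\delta$,

$$
\sup_t\,(1+t)^{3/2}D+\int dt\,(1+t)^{3/2}H\lesssim\delta^{1/2}B^{3/2},\qquad \Lambda\lesssim\delta^{1/4}B^{3/4}. \tag{D.5}
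$$

The second bound follows from the first by Cauchy-Schwarz. Thus $\Lambda$ is controlled.

### Step 2: A pointwise bound on $U$

On a fixed compact interval, (D.5) controls $U$ in $L^2$, and (D.1) bounds $x$ in $L^1$ by $C(\delta+\Lambda)$. By interpolation with $\|x\|_8\le B$, both $U$ and $\varphi_i$ are controlled pointwise there.

For the tails, let $h=\varphi_1/m_1-\varphi_2/m_2$. We have $g(v_i^*(k_i))=g(v)+O(B\langle v\rangle^{-2})$. Together with (A.2), this gives

$$
U=\partial h+\mathcal R,\qquad |\mathcal R|+|\partial\mathcal R|\lesssim B\langle z\rangle^{-3/2}.
$$

By (D.2), $\partial_th=\sigma d(\partial U+e_1U)+O(B\vartheta)$, where $e_1$ is a weighted average of $\partial\log(\mathcal G^2\ell b/m_i)$. For $z\ge R$, with $R$ large, $e_1\le-1$ and

$$
\partial_th=\sigma d\big[\partial^2h+e_1\partial h+O(Bz^{-3/2})\big]+O(B\vartheta).
$$

For large $C$, a supersolution for both $h$ and $-h$ is

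$$
\sup_z|h(z,0)|+\sup_t|h(R,t)|+CB\int_0^t\vartheta+CB\big(R^{-1/2}-z^{-1/2}\big).
$$

The maximum principle applies on the half-line: $h$ is bounded, and one may add an arbitrarily small multiple of $z-R+t$ to the barrier. Hence

$$
\sup_{z\ge R}|h|\lesssim\delta+\sup_t|h(R,t)|+B\Lambda+BR^{-1/2}.
$$

The left tail is treated in the same way. Choosing $R$ in terms of $\eta$ shows that $\sup|h|$ is controlled. By interpolation, so is $\sup|\partial h|$. Since $|\mathcal R|\lesssim BR^{-3/2}$ for $|z|\ge R$, we conclude that $\sup|U|$ is controlled.

### Step 3: Local time integrals

We claim that the quantity $A$ defined by

$$
A^2=\sup_j\int_0^{t_1}dt\int_{I_j}dz\,\sigma(1+t\sigma)^{3/2}U^2
$$

is controlled. On a fixed compact interval this follows from (D.4) and (D.5). For large positive $z$, we use $\partial[e^z\partial(e^{-2z}U)]=e^{-z}(\partial^2-3\partial+2)U$ to write (D.3) as

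$$
\partial_tU=\sigma d\big[\partial^2U-3\partial U+2U+O(B+1/z)(|U|+|\partial U|)\big]+O(\vartheta).
$$

Let $\varpi=1/\cosh\kappa(z-j)$, with $\kappa$ small. Let $\psi$ be a smooth cutoff that rises from 0 to 1 on $[R_0,R_0+1]$. Set $Z=\psi\varpi^{1/2}\sigma^{5/4}U$. Acting on $Z$, the operator above becomes, up to small errors,

$$
(\partial+\tfrac54)^2-3(\partial+\tfrac54)+2=\partial^2-\tfrac12\partial-\tfrac3{16}.
$$

Its constant term is negative. One integration by parts gives

$$
\frac d{dt}\int\frac{Z^2}\sigma\le-2\int d\,\big[(\partial Z)^2+\tfrac3{16}Z^2\big]+C\big(\kappa+B+R_0^{-1}\big)\int\big[(\partial Z)^2+Z^2\big]+C\vartheta\|Z\|_{L^2}+C_{R_0}H .
$$

The last term bounds the derivatives of $\psi$, by (D.4). Fix $\kappa$ small and $R_0$ large. The right side is then at most $-c_0\int Z^2+CH$.

Multiply by $(1+t)^{3/2}$ and split the extra term at $(1+t)\sigma=C_0$, as in Step 1. The unabsorbed part integrates to $O(\sup U^2)$, because

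$$
\int dt\,(1+t)^{1/2}\sigma^{3/2}\,\mathbf 1_{(1+t)\sigma<C_0}\lesssim1 .
$$

Therefore

$$
\int dt\,(1+t)^{3/2}\int Z^2\lesssim\delta^2+\sup U^2+\delta^{1/2}B^{3/2}.
$$

This bounds the part of $A^2$ with $t\sigma\ge1$. The part with $t\sigma<1$ is $O(\sup U^2)$. The left tail is symmetric, and Step 2 completes the claim.

### Step 4: Highest derivatives

Put $p_i=\partial^8x_i$ and $V=\partial^6U=\alpha_2p_2-\alpha_1p_1+V_0$. The remainder satisfies $\|V_0\|_0\lesssim\|x\|_7$ and $\|V_0\|_1\lesssim B$. Differentiating the last formula of (D.1) in time gives

$$
\partial_tU=(\alpha_1+\alpha_2)\partial^2Y+e_2\partial Y+e_3Y+\alpha_1W_1\partial^3x_1-\alpha_2W_2\partial^3x_2+e_4 .
$$

Here $e_2,e_3$ are smooth coefficients that involve at most two derivatives of $x$, and $\|e_4\|_6\lesssim\vartheta$. Consider the energy

$$
\mathcal E_j=\int dz\,\varpi\Big[(p_1+p_2)^2+\frac{V^2}{\alpha_1\alpha_2}\Big].
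$$

The flux $Y$ cancels from the equation for $p_1+p_2$. The time derivative of $\mathcal E_j$ has three types of terms.

*Transport terms.* Those with nine derivatives combine into

$$
-2\int\varpi\Big\{W_1\Big[\Big(1+\frac{\alpha_1}{\alpha_2}\Big)p_1-\frac{V_0}{\alpha_2}\Big]\partial p_1+W_2\Big[\Big(1+\frac{\alpha_2}{\alpha_1}\Big)p_2+\frac{V_0}{\alpha_1}\Big]\partial p_2\Big\}.
$$

The mixed products $p_1\partial p_2$ and $p_2\partial p_1$ have cancelled, so integration by parts bounds this by $C\vartheta B^2$. The lower transport terms and $e_4$ contribute $O(\vartheta B)$.

*Terms containing $Y$.* Integrate one of the six derivatives by parts. We have

$$
\partial^5\big[(\alpha_1+\alpha_2)\partial^2Y+e_2\partial Y+e_3Y\big]=\sigma d\,\partial V+\text{remainder}.
$$

The remainder contains at most six derivatives of $U$ and eight of $x$. By the Sobolev product inequality, its $L^2(I_l)$ norm is $O(\sigma_l\|U\|_{H^6(I_l)})$, where $\sigma_l=\sigma(l)$. With $\varpi_l=\varpi(l)$, these terms contribute at most

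$$
-c_0\int\varpi\sigma(\partial V)^2+C\sum_l\varpi_l\sigma_l\|U\|_{H^6(I_l)}^2 .
$$

*The time derivative of $1/(\alpha_1\alpha_2)$.* It is $O(\sigma+\vartheta)$, and so gives terms already listed.

On each interval, $\|U\|_{H^6}^2\le\eta\|\partial V\|_{L^2}^2+C_\eta\|U\|_{L^2}^2$. Absorbing the first term and integrating in time, we obtain

$$
\sup_{j,t}\mathcal E_j\lesssim\delta^2+\Lambda B+A^2 . \tag{D.6}
$$

### Step 5: Closing the estimate

Since $\int_0^\infty\sigma(1+t\sigma)^{-3/2}dt=2$, Eq. (D.1) and Cauchy-Schwarz give $\|x\|_0\lesssim\delta+A+\Lambda B$. We also have $|p_1|+|p_2|\lesssim|p_1+p_2|+|V|+|V_0|$. Interpolating $\|x\|_7$ between $\|x\|_0$ and $\|x\|_8$ then yields

$$
B\lesssim\sup_{j,t}\mathcal E_j^{1/2}+\sup_t\|x\|_0 .
$$

The right side is controlled. Thus $B\le B/2+C\delta$ whenever $B$ is below a fixed threshold. By continuity in $t_1$, $B\le2C\delta$ on the whole interval of existence, provided $\delta_0$ is small. This proves statement 1.

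### Step 6: Existence

Let $\Pi_\eta$ be convolution in $z$ with an even smooth bump of width $\eta$. Replace $Y$ by $\Pi_\eta(\sigma b\,\Pi_\eta U)$, and define $\Phi=\mathcal GY/\ell$. The equation $\partial_t\nu_i=-J_i$ now has a smoothing, locally Lipschitz right side, so Picard's theorem gives a local solution. Equations (12), (D.1) and (A.3) still hold with the new flux.

Repeat Step 4 with any $r\ge8$ in place of 8. Move one $\Pi_\eta$ onto $V$, using Friedrichs' commutator lemma. The leading term becomes $-c_0\int\varpi\sigma(\partial\Pi_\eta V)^2$. By Moser's product inequality, all other terms are either absorbed by it or bounded by $C_r\|x\|_r^2$, as long as $\|x\|_8$ stays below the fixed threshold. Also, $\|x\|_0$ grows at a rate $O(\|x\|_8)$.

For small $\|x(0)\|_8$, all norms therefore remain bounded, uniformly in $\eta$, on a time interval whose length is independent of $\eta$ and of the higher norms. The Arzelà-Ascoli theorem gives a regular solution as $\eta\to0$. Step 5 allows this construction to be repeated indefinitely.

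### Step 7: The limit

With $B\lesssim\delta$, Eq. (D.5) gives

$$
\int_t^\infty\vartheta\lesssim\delta(1+t)^{-1/4},\qquad D(t)\to0 .
$$

Since $\partial_t\nu_i=-J_i$, the functions $\nu_i$ converge in $L^1$ at the stated rate. Statement 1 upgrades this to convergence of $n_i$ in $C^2_{\rm loc}$, and in $L^1$ with any polynomial weight. The limit has $u=0$, because $D\to0$ and $\mathcal M$ is locally bounded below. This proves statement 2.

Finally, (D.1) gives $|\partial_t(x_1+x_2)|\lesssim\delta\,\vartheta$, and (7) gives

$$
\frac{d\mathcal Q_f}{dt}=\frac1{2\pi}\int dv\,\Phi(v)\Big[f\big(v_1^*(k_1)\big)-f\big(v_2^*(k_2)\big)\Big].
$$

Both arguments of $f$ equal $v+O(\delta)$. For $M$ large enough, this derivative is at most $C_f\,\delta\,\vartheta$ in modulus. Integrating in time with $\Lambda\lesssim\delta$ proves (16). ∎
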